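\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The Dirac property and Raynaud's theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A principally polarized abelian variety of characteristic $p$ is shown to
carry exactly one effective divisor of class $(p-1)\theta$ with Raynaud's
Dirac property. The uniqueness was a question of Tong. On a Jacobian this
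divisor is the theta divisor of the bundle of locally exact differentials.
We deduce that the latter is reduced for every ordinary curve, and integral
for every curve of genus $g\geq 2$ in characteristic $3$.

\smallskip
\noindent\textsc{R\'esum\'e.}
Toute vari\'et\'e ab\'elienne principalement polaris\'ee de
caract\'eristique $p$ porte un unique diviseur positif de classe
$(p-1)\theta$ ayant la propri\'et\'e de Dirac. Nous en d\'eduisons que le
diviseur th\^eta de Raynaud d'une courbe de genre $g\geq2$ est r\'eduit si
la courbe est ordinaire, et int\`egre si $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. The
Frobenius twist of a $k$-scheme $S$, or of an object on it, is marked by the
subscript $1$, and $F:S\to S_1$ is the relative Frobenius morphism. Algebraic
equivalence is written $\equiv$, and translation by $a$ on an abelian
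variety is written $t_a$.

Let $X$ be a smooth, connected, projective curve of genus $g\geq 2$, with
principally polarized Jacobian $(J,\theta)$. The bundle $B$ of locally exact
differentials is defined by
$$0\to\cO_{X_1}\to F_*\cO_X\to B\to 0 .$$
It has rank $p-1$ and slope $g-1$, and $B^\vee\otimes K_{X_1}\simeq B$.
Raynaud proved in \cite[\S4.1]{Ray82} that $B$ has a theta divisor. This is
an effective divisor $\Theta_B\equiv(p-1)\theta_1$ on $J_1$, supported on the
set of line bundles $L$ with $H^0(B\otimes L)\neq0$. It has since become a
basic tool in the study of fundamental groups of curves (see
\cite{Ray02,Tam04}).

Raynaud's proof exhibits a special feature of $\Theta_B$. For an abelian
variety $A$, let $N\subset A_1$ be the kernel of the Verschiebung
$V:A_1\to A$, and let $\m_0\subset\cO_N$ be the ideal of the origin. As $N$
is a finite local complete intersection, the annihilator of $\m_0$ is a line
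$k\delta$. An effective divisor $D$ on $A_1$ has the \emph{Dirac property} if
the ideal of $D\cap N$ in $\cO_N$ is $k\delta$. When $A$ is ordinary, $N$ is
reduced, and the condition says that $D$ contains every point of $N$ except
the origin. The divisor $\Theta_B$ has the Dirac property
(\cite[\S4.1]{Ray82}, \cite[\S1.2.7]{Ton10}).

The geometry of $\Theta_B$ was taken up by Tong in \cite{Ton10}. He proved
that $\Theta_B$ is normal for a general curve, that it is reduced when $p=3$,
and that it is integral when $p=3$ and $g=2$. He asked whether it is always
integral, or at least reduced \cite[Questions 1.3.1 and 1.3.2]{Ton10}. He also
asked whether a principally polarized abelian variety carries at most one
effective divisor of class $(p-1)\theta$ with the Dirac property
\cite[Question 1.3.7]{Ton10}. We settle the last question in full, the second
for all ordinary curves, and the first in characteristic $3$. For curves the
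results are these.

\begin{theorem}\label{curves}
Let $X$ be a smooth, connected, projective curve of genus $g\geq2$.
\begin{enumerate}
\item $\Theta_B$ is the only effective divisor of class $(p-1)\theta_1$ on
$J_1$ with the Dirac property.
\item Every irreducible component of $\Theta_B$ meets $N$.
\item If $X$ is ordinary, then $\Theta_B$ is reduced.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{three}
If $p=3$, then $\Theta_B$ is integral for every $X$ of genus $g\geq2$.
\end{theorem}

For $p=2$ the bundle $B$ is a theta characteristic, and integrality is
classical. For $p\geq5$ we do not decide whether $\Theta_B$ is irreducible,
nor whether it is reduced when $X$ is not ordinary.

Both theorems come from a statement in which there is no curve. It shows that
Raynaud's divisor has a counterpart on every principally polarized abelian
variety, and it gives an equation for it. Let $\cL$ be a line bundle on $A$
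whose class $\theta$ is a principal polarization, and let $\vartheta$ be a
non-zero section of $\cL$. After trivializing the canonical bundle of $A$, the
Cartier operator on forms of top degree becomes a map
$C:F_*\cO_A\to\cO_{A_1}$. For $z\in A_1(k)$ one has
$\cL^{p-1}\otimes t_{Vz}^*\cL\simeq F^*t_z^*\cL_1$, so $C$ takes sections of
this line bundle to the line $H^0(A_1,t_z^*\cL_1)$.

\begin{theorem}\label{main}
Let $(A,\theta)$ be a principally polarized abelian variety of dimension
$g\geq1$. There is exactly one effective divisor $D_A\equiv(p-1)\theta_1$ on
$A_1$ with the Dirac property. Moreover:
\begin{enumerate}
\item a point $z$ lies on $D_A$ if and only if
$C(\vartheta^{p-1}\cdot t_{Vz}^*\vartheta)=0$;
\item every irreducible component of $D_A$ meets $N$;
\item if $A$ is ordinary, then $D_A$ is reduced;
\item if $z\in A_1(k)$ and $t_z^*D_A=D_A$, then $z=0$.
\end{enumerate}
\end{theorem}

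The equation in (1) is obtained by applying the Fourier--Mukai transform to a
Frobenius trace map. This device is due to Hacon \cite{Hac15} and
Hacon--Patakfalvi \cite{HP16}, who used it to study pluri-theta divisors and
generic vanishing. The proof of Theorem~\ref{three} also uses Joshi's theorem
\cite{Jos04} that $B$ is stable for $g\geq2$.

\section{The proofs}

We start with the passage from abelian varieties to curves.

\begin{proof}[Theorem~\ref{main} $\Longrightarrow$ Theorem~\ref{curves}]
By the results of Raynaud recalled above, $\Theta_B$ has class
$(p-1)\theta_1$ and has the Dirac property. So $\Theta_B=D_J$, and all three
assertions are contained in Theorem~\ref{main}.
\end{proof}

Our next task is Theorem~\ref{main}. The point is that a section of a general
line bundle of class $p\theta_1$ is determined by its restriction to $N$. A
divisor with the Dirac property uses up all but one of the conditions that $N$
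imposes, and this leaves it no freedom.

Let $\Theta$ be the divisor of $\vartheta$. It is reduced: if $2Z\leq\Theta$
with $Z>0$, then by the theorem of the square the divisors
$\Theta-2Z+t_a^*Z+t_{-a}^*Z$ would move in $|\Theta|$, whereas $h^0(\cL)=1$.
We identify $A$ with its dual by
$\phi_\cL:a\mapsto P_a=t_a^*\cL\otimes\cL^{-1}$, and $A_1$ with its dual by
$\phi_{\cL_1}$. From $F^*\cL_1=\cL^p$ and $VF=p$ we get
$$\widehat F\phi_{\cL_1}F=p\,\phi_\cL=\phi_\cL VF .$$
Hence $V$ is the dual isogeny of $F$. In particular $F^*P_z\simeq P_{Vz}$,
which is the isomorphism used in the introduction. We also have
$V^*\theta\equiv p\theta_1$, since both sides pull back under $F$ to
$p^2\theta$.

The first lemma is a standard form of Cartier duality; we need the
isomorphism explicitly. Let $f:A'\to A''$ be an isogeny and put
$G=\ker\widehat f$. Let $\cP_G$ be the restriction of the normalized
Poincar\'e bundle to $A''\times G$, and let $\cH_f$ be its direct image on
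$A''$. This is a vector bundle with an action of $\cO_G$. The line bundle
$(f\times1)^*\cP_G$ is trivial. Choose a trivializing section $\tau$, and view
it as a section of $f_*\cO_{A'}\otimes\cH_f$.

\begin{lemma}\label{fourier}
The map $(f_*\cO_{A'})^\vee\to\cH_f$ given by $\tau$ is an isomorphism. In
particular, $f_*\cO_{A'}$ is a successive extension of line bundles in
$\Pic^0(A'')$.
\end{lemma}

\begin{proof}
In the trivialization $\tau$, the descent datum of $(f\times1)^*\cP_G$ is a
pairing $e:\ker f\times G\to\mathbb G_m$. By \cite[\S15, Theorem 1]{Mum70} it
identifies $G$ with the Cartier dual of $\ker f$. Equivalently, the tensor
$e\in\cO_{\ker f}\otimes\cO_G$ induces an isomorphism
$\cO_{\ker f}^\vee\to\cO_G$, and the same holds for $e^{-1}$.

Let $a\in A'(k)$. Identify the fibre of $f$ through $a$ with $\ker f$, and
trivialize $\cP_G$ on $\{f(a)\}\times G$ by $\tau(a,\cdot)$. Then the value of
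$\tau$ at $f(a)$ is $e^{\pm1}$. So our map is an isomorphism on every fibre.
Finally, a composition series of the $\cO_G$-module $\cO_G$ gives a filtration
of $\cH_f$ whose quotients are line bundles corresponding to points of $G$.
\end{proof}

\begin{lemma}\label{interpolation}
For a general line bundle $\cM\equiv p\theta_1$ on $A_1$, the restriction map
$$H^0(A_1,\cM)\to H^0(N,\cM|_N)$$
is bijective.
\end{lemma}

\begin{proof}
The map $c\mapsto V^*t_c^*\cL$ is a finite surjection of $A$ onto the variety
of line bundles of class $p\theta_1$. So we may take $\cM=V^*t_c^*\cL$ with
$c$ general. The restriction map is then the evaluation at the origin of the
sections of
$$V_*\cM=t_c^*\cL\otimes V_*\cO_{A_1}.$$
By Lemma~\ref{fourier}, this bundle is a successive extension of line bundles
$t_{c+a_i}^*\cL$, where the points $a_i$ do not depend on $c$. Each of them
has a one-dimensional space of sections and no higher cohomology. If
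$c+a_i\notin\Theta$, evaluation at the origin is bijective for
$t_{c+a_i}^*\cL$. For general $c$ this holds for all $i$, and we conclude by
the five lemma.
\end{proof}

\begin{lemma}\label{minimal}
Let $D$ be an effective divisor on $A_1$ with the Dirac property.
\begin{enumerate}
\item If $Z$ is an effective divisor and $D+Z\equiv(p-1)\theta_1$, then $Z=0$.
\item If $D'$ also has the Dirac property and
$D\equiv D'\equiv(p-1)\theta_1$, then $D=D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM\equiv p\theta_1$ be general. By Lemma~\ref{interpolation}, the
sections of $\cM$ whose restriction to $N$ lies in $\delta\cdot\cM|_N$ form a
line $\Lambda\subset H^0(\cM)$. The Dirac property gives
\begin{equation}\label{line}
H^0(\cM(-D))\subset\Lambda .
\end{equation}

In case (1), the divisor $Z$ is nef, as is any effective divisor on an abelian
variety. So $\cM(-D)\equiv\theta_1+Z$ is ample, and
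$$h^0(\cM(-D))=\frac{(\theta_1+Z)^g}{g!}
\geq 1+\frac{\theta_1^{g-1}\cdot Z}{(g-1)!}.$$
Together with \eqref{line} this gives $\theta_1^{g-1}\cdot Z=0$, so $Z=0$.

In case (2), the linear systems $|\cM(-D)|$ and $|\cM(-D')|$ consist of single
divisors $E$ and $E'$. Applying \eqref{line} to $D$ and to $D'$ we find
$$D+E=D'+E'.$$
Since $\cM$ is general, each of $E$ and $E'$ is a general translate of
$\Theta_1$, and so contains no component of $D+D'$. Comparing multiplicities
along these components gives $D=D'$.
\end{proof}

We now construct the divisor. Let $\cP$ be the normalized Poincar\'e bundle on
$A_1\times A_1$. Write $q$ for the second projection from either
$A\times A_1$ or $A_1\times A_1$, and pull back $\cL$ and $\cL_1$ from the
first factors. Put
$$\cU=q_*\bigl(\cL\otimes(F\times1)^*\cP\bigr),\qquad
\cU'=q_*\bigl(\cL_1\otimes\cP\bigr).$$
On the fibres of $q$ we have $h^0=1$ and no higher cohomology. So $\cU$ and
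$\cU'$ are line bundles, and their formation commutes with base change. If $m$
is the addition map, then
$\cL_1\otimes\cP\simeq m^*\cL_1\otimes q^*\cL_1^{-1}$, whence
$\cU'\simeq\cL_1^{-1}$. Since $V$ is dual to $F$, the same computation on $A$
and base change along $V$ give $\cU\simeq V^*\cL^{-1}$.

Using $\cL^p=F^*\cL_1$ and the projection formula, we define an
$\cO_{A_1}$-linear map
$$Q:\cU\to\cU',\qquad s\mapsto C(\vartheta^{p-1}s),$$
where $C$ acts on the first factor. Thus $Q$ is a section of
$V^*\cL\otimes\cL_1^{-1}$, a line bundle of class $(p-1)\theta_1$.

\begin{lemma}\label{cosets}
The restriction $Q|_N$ is non-zero and is killed by $\m_0$. If $z\in A_1(k)$
and $Q|_{z+N}$ is killed by the ideal of $z$, then $z=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fourier} to $f=F$, so that $G=N$, and write $\cH=\cH_F$. The
pairing $(h,h')\mapsto C(hh')$ on $F_*\cO_A$ is perfect, by duality for the
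finite flat morphism $F$. Hence
$$\beta:F_*\cO_A\to\cH,\qquad h\mapsto C(h\tau),$$
is an isomorphism. The subsheaf of $\cH$ killed by $\m_0$ is
$\delta\cH\simeq\cH/\m_0\cH\simeq\cO_{A_1}$. As $h^0(\cH)=h^0(\cO_A)=1$, the
section $\beta(1)$ generates this subsheaf. Therefore
\begin{equation}\label{socle}
\beta(\cO_{A_1})=\delta\cH .
\end{equation}

Let $z\in A_1(k)$ and $w=Vz$. Identify $z+N$ with $N$ by translation. The
restriction of $\cP$ to $A_1\times(z+N)$ then becomes $P_z\otimes\cP_N$. Since
$\cL\otimes F^*P_z\simeq t_w^*\cL$, the $\cO_N$-module $\cU|_{z+N}$ is
generated by $(t_w^*\vartheta)\,\tau$. The map $Q$ sends this generator to
$$\beta(\vartheta^{p-1}\cdot t_w^*\vartheta)\in
H^0(A_1,\cL_1\otimes P_z\otimes\cH)=\cU'|_{z+N}.$$
This element is non-zero. By \eqref{socle}, it is killed by $\m_0$ if and only
if $\vartheta^{p-1}\cdot t_w^*\vartheta$ is the pull-back under $F$ of a
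section of $\cL_1\otimes P_z$. For $z=0$ this is the case, because
$\vartheta^p=F^*\vartheta_1$. This proves the first assertion.

Suppose that it is the case for $z$. Then all multiplicities of
$(p-1)\Theta+t_w^*\Theta$ are divisible by $p$. As $\Theta$ is reduced, this
forces $t_w^*\Theta=\Theta$, and so $w=0$. Thus $z+N=N$. The non-zero section
$Q|_N$ is now killed by the ideals of both $0$ and $z$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cosets}, the section $Q$ is non-zero and its divisor $D_A$ has
the Dirac property. Uniqueness is Lemma~\ref{minimal}(2), and (1) is the
definition of $Q$.

Let $Z$ be a component of $D_A$ disjoint from $N$. Then $D_A-Z$ still has the
Dirac property, which contradicts Lemma~\ref{minimal}(1). This proves (2).

If $A$ is ordinary, then $N$ is reduced, and the Dirac property depends only
on the support of a divisor. So $(D_A)_{\rm red}$ has it, and
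Lemma~\ref{minimal}(1) gives $D_A=(D_A)_{\rm red}$. This proves (3).

If $t_z^*D_A=D_A$, then translating the Dirac property shows that $Q|_{z+N}$
is killed by the ideal of $z$. So (4) follows from Lemma~\ref{cosets}.
\end{proof}

For Theorem~\ref{three} we need one fact about bundles of rank two.

\begin{lemma}\label{ranktwo}
Let $W$ be a stable bundle of rank $2$ and slope $2g-2$ on a smooth projective
curve $Y$ of genus $g\geq2$. Then $H^0(W(-x_1-\dots-x_{g-1}))=0$ for general
points $x_i\in Y$.
\end{lemma}

\begin{proof}
Stability gives $\Hom(W,K_Y)=0$, so $h^1(W)=0$ and $h^0(W)=2g-2$. For general
points $x_i$ put $U_j=H^0(W(-x_1-\dots-x_j))$, and suppose that
$U_{g-1}\neq0$. Whenever $U_j$ generates $W$ generically, we have
$\dim U_{j+1}=\dim U_j-2$. So there is a least $j\leq g-2$ for which it does
not, and then $\dim U_j=2(g-1-j)>0$. The sections in $U_j$ lie in a unique
line subbundle $M(x_1,\dots,x_j)$ of $W$.

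A non-zero element of $U_{j+1}$ lies in both $M(x_1,\dots,x_j)$ and
$M(x_2,\dots,x_{j+1})$, so these two subbundles agree. Repeating this $j$
times gives
$$M(x_1,\dots,x_j)=M(x_{j+1},\dots,x_{2j})$$
for $2j$ general points. Hence this subbundle $M$ does not depend on the
general points chosen. (For $j=0$ there is no choice.) We have
$H^0(M(-x_1-\dots-x_j))=U_j\neq0$, so each of the general points imposes one
condition on $H^0(M)$. Thus
$$h^0(M)=j+2(g-1-j)\geq g .$$
By Riemann--Roch and Clifford's theorem, $\deg M\geq2g-2$. This is impossible
because $W$ is stable.
\end{proof}

Since $k$ is perfect, every abelian variety is a Frobenius twist. So the
subgroup $N$, the Dirac property and Theorem~\ref{main} make sense on any
abelian variety, and $N$ is functorial. An isogeny $f$ of degree prime to $p$
induces an isomorphism between the subgroups $N$. Consequently $f^*D$ has the
Dirac property if and only if $D$ does.

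\begin{proof}[Proof of Theorem~\ref{three}]
Suppose that $\Theta_B=Z_++Z_-$ with $Z_+$ and $Z_-$ effective and non-zero.
They are allowed to have components in common. Let $\lambda$ be the principal
polarization of $J_1$. As $\Theta_B\equiv2\theta_1$, we can write
$$\phi_{Z_\pm}=\lambda\circ(1\pm\alpha),$$
where $\alpha$ is an endomorphism of $J_1$ fixed by the Rosati involution. We
have $\alpha\neq\pm1$, since $Z_\pm\neq0$.

The characteristic polynomial of $\alpha$ is monic, with integer coefficients
and real roots \cite[\S\S19, 21]{Mum70}. For real $t>0$ we have
$(Z_\pm+t\theta_1)^g>0$, because $Z_\pm$ is nef. So $1\pm\alpha$ has no
negative eigenvalue, and the roots lie in $[-1,1]$. The product of the
non-zero roots is a non-zero integer, so all of them are $\pm1$. Then
$\alpha^3-\alpha$ is symmetric and nilpotent, hence zero by the positivity of
the Rosati involution.

Thus $\alpha^2$ is a symmetric idempotent. A symmetric idempotent other than
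$0$ and $1$ would split $J_1$ as a product of principally polarized abelian
varieties. This cannot happen, as the theta divisor of a Jacobian is
irreducible. Hence $\alpha=0$ or $\alpha^2=1$.

\smallskip
\emph{The case $\alpha=0$.} Here $Z_+\equiv\theta_1$, so $Z_+$ is a translate
of the classical theta divisor. Thus there is a line bundle $\eta$ of degree
$g-1$ on $X_1$ such that $H^0(B\otimes L)\neq0$ for every
$L=\eta^{-1}(x_1+\dots+x_{g-1})$. By Riemann--Roch, Serre duality and the
self-duality of $B$, we have $h^0(B\otimes L)=h^0(B\otimes L^{-1})$. So
$$H^0\bigl(B\otimes\eta(-x_1-\dots-x_{g-1})\bigr)\neq0$$
for all points $x_i$. But $B\otimes\eta$ has rank $2$ and slope $2g-2$, and it
is stable by \cite[Theorem 1.1]{Jos04}. This contradicts Lemma~\ref{ranktwo}.

\smallskip
\emph{The case $\alpha^2=1$.} Let $A_\pm\subset J_1$ be the image of
$1\pm\alpha$. These are non-zero abelian subvarieties, on which $\alpha$ acts
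by $\pm1$. Let $L_\pm$ be the restriction to $A_\pm$ of a line bundle of class
$\theta_1$. The sum map
$$\sigma:A_+\times A_-\to J_1$$
is an isogeny with kernel isomorphic to $H=A_+\cap A_-$. This group is killed
by $2$, so it is \'etale, of order prime to $3$.

As $\alpha$ is symmetric, $A_+$ and $A_-$ are orthogonal for $\lambda$. Hence
$\sigma^*\theta_1\equiv L_+\boxtimes L_-$, and $H$ is contained in both groups
$K(L_\pm)=\ker\phi_{L_\pm}$. Now
$$|H|=\deg\sigma=\chi(L_+)\chi(L_-),\qquad |K(L_\pm)|=\chi(L_\pm)^2 .$$
It follows that $\chi(L_+)=\chi(L_-)=d$, say, and that $H=K(L_+)$. We have
$d\geq2$, again because $J_1$ is not a product of principally polarized
abelian varieties.

The map $\phi_{Z_+}$ vanishes on $A_-$. So $\cO(Z_+)$ is algebraically trivial
on every translate of $A_-$, and $Z_+$ either contains such a translate or
misses it. Therefore $Z_+$ is invariant under $A_-$. Likewise $Z_-$ is
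invariant under $A_+$. We obtain
$$\sigma^*\Theta_B=D_+\times A_-+A_+\times D_- ,$$
where $D_\pm\equiv2L_\pm$ is an effective divisor on $A_\pm$ invariant under
$H$.

The divisor $\sigma^*\Theta_B$ has the Dirac property. Let $N_\pm$ and
$\delta_\pm$ be the objects $N$ and $\delta$ for $A_\pm$, and let
$u_\pm\in\cO_{N_\pm}$ be an equation of $D_\pm\cap N_\pm$. Then
$u_+\otimes u_-$ is a non-zero scalar multiple of $\delta_+\otimes\delta_-$.
So $u_+$ is a non-zero scalar multiple of $\delta_+$, that is, $D_+$ has the
Dirac property.

Choose a maximal isotropic subgroup $H_0$ of $K(L_+)$. It has order $d$, and
$L_+$ descends to a principal polarization $\xi$ on $A'=A_+/H_0$
\cite[\S23]{Mum70}. The divisor $D_+$ descends along the \'etale map
$A_+\to A'$ to a divisor $D'\equiv2\xi$ with the Dirac property. This divisor
is invariant under the group $H/H_0$, of order $d\geq2$. This contradicts
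Theorem~\ref{main}(4) for $(A',\xi)$.

Both cases are impossible, so $\Theta_B$ is integral.
\end{proof}

\begin{remark}
The stability of $B$ would not suffice for Theorem~\ref{three}. Raynaud found
stable bundles of rank two on bielliptic curves whose theta divisor is
reducible (see Pauly's appendix to \cite{Hit15}). It is the Dirac property
that rules out the second case of the proof. Since $A'$ need not be a
Jacobian, that step uses the existence part of Theorem~\ref{main} beyond the
case known to Raynaud.
\end{remark}

\begin{remark}
For an ordinary curve, Theorem~\ref{curves}(2) can be made quantitative. Let
$Z$ be a component of $\Theta_B$, and let $S$ be the set of points of $N$
which lie on $Z$ and on no other component. By Lemma~\ref{interpolation}, the
space $H^0(\cM(Z-\Theta_B))$ injects into the sections of $\cM$ over
$S\cup\{0\}$. Hence
$$|S|\geq\frac{(\theta_1+Z)^g}{g!}-1 .$$
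Equality holds when $Z=\Theta_B$.
\end{remark}

\begin{thebibliography}{Mum70}

\bibitem[Hac15]{Hac15}
C.~D. Hacon, \emph{Singularities of pluri-theta divisors in char $p>0$},
Algebraic geometry in East Asia (Taipei, 2011), Adv. Stud. Pure Math.,
vol.~65, Math. Soc. Japan, Tokyo, 2015, pp.~117--122.

\bibitem[HP16]{HP16}
C.~D. Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic
$p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math.
\textbf{138} (2016), 963--998.

\bibitem[Hit15]{Hit15}
G.~H. Hitching, \emph{Theta divisors of stable vector bundles may be
nonreduced}, with an appendix by C.~Pauly, Geom. Dedicata \textbf{177} (2015);
arXiv:1211.1064.

\bibitem[Jos04]{Jos04}
K.~Joshi, \emph{Stability and locally exact differentials on a curve},
C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 869--872.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

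\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc.
Math. France \textbf{110} (1982), 103--125.

\bibitem[Ray02]{Ray02}
M.~Raynaud, \emph{Sur le groupe fondamental d'une courbe compl\`ete en
caract\'eristique $p>0$}, Proc. Sympos. Pure Math., vol.~70, Amer. Math. Soc.,
Providence, RI, 2002, pp.~335--351.

\bibitem[Tam04]{Tam04}
A.~Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive
characteristic with prescribed fundamental groups}, J. Algebraic Geom.
\textbf{13} (2004), 675--724.

\bibitem[Ton10]{Ton10}
J.~Tong, \emph{Diviseur th\^eta et formes diff\'erentielles}, Math. Z.
\textbf{264} (2010), 521--569; numbering as in arXiv:0712.2046.

\end{thebibliography}

\end{document}
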